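# Drawing planar graphs on fewer lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi(G)$ be the least number of lines that cover the vertices of some crossing-free straight-line drawing of a planar graph $G$. Felsner proved $\pi(G)\le\sqrt{2n}$ for 4-connected triangulations on $n$ vertices. We improve this to $\sqrt{3n/2}+2$. We also prove $\pi(G)=O(n^{3/5})$ for every planar graph, and we raise the lower bound for planar graphs from $\Omega(n^{1/3})$ to $\Omega(\sqrt{n/\log n})$.

## 1. Introduction

Throughout, a *drawing* is a crossing-free straight-line drawing. The parameter $\pi$ was introduced by Chaplick et al. [2]. The best previous bounds known to me are the following.

- Felsner [5] proved $\pi(G)\le\sqrt{2n}$ for 4-connected plane triangulations. He asked whether $\pi(G)=O(\sqrt n)$ holds for all planar graphs. I know of no earlier $o(n)$ bound for all planar graphs.
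- Eppstein [4] constructed planar graphs with $\pi(G)=\Omega(n^{1/3})$.

We prove three new results.

**Theorem 1.** *Every 4-connected plane triangulation $G$ on $n$ vertices satisfies $\pi(G)\le\sqrt{3n/2}+2$.*

**Theorem 2.** *Every planar graph $G$ on $n$ vertices satisfies $\pi(G)=O(n^{3/5})$.*

**Theorem 3.** *For every large $n$ there is an $n$-vertex planar 3-tree $G$ of bounded degree with $\pi(G)=\Omega(\sqrt{n/\log n})$.*

Felsner's question remains open, but Theorem 3 shows that its exponent $1/2$ cannot be lowered. The graphs of Theorem 3 are not 4-connected. Unlike the lines in [5], ours are not all horizontal or vertical.

Both upper bounds build on Felsner's idea of placing antichains on vertical lines and chains on horizontal lines. For Theorem 1 we fold the drawing so that one line does the work of two verticals. For Theorem 2 the obstacle is that chains have nested chords. We draw each deep nest on a pair of crossing lines, and let $2q$ lines serve $q^2$ nests. Theorem 3 sharpens Eppstein's count of crossings inside nested polygons and applies it at all scales.

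## 2. Tools

A *near-triangulation* is a simple 2-connected plane graph whose bounded faces are triangles. Its vertices and edges not on the outer cycle are *inner*. A *chord* of a path is an edge outside the path that joins two of its vertices.

### 2.1 Quoted results

**(F)** (Floater [6].) Place the outer cycle of a near-triangulation counterclockwise as a convex polygon, with straight angles allowed. Suppose that no inner edge has both ends on one side, where a side is a maximal boundary segment. If every inner vertex is a convex combination, with positive coefficients, of all its neighbours, then the placement is a drawing and all faces are positively oriented. For given coefficients these linear equations have a unique solution.

**(L)** (See Lipman [11].) A placement of a near-triangulation is a drawing if its outer cycle is a simple polygon and all bounded faces are positively oriented. The drawing fills that polygon.

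A *plane st-graph* is an acyclic plane digraph with one source $s$ and one sink $t$, both on the outer face. It can be pictured with all edges running from left to right, which gives meaning to "above" and "below". We write $C\preceq C'$ if the path $C$ lies weakly below $C'$. The following facts are standard; see [3].

**(S1)** Every bounded face is bounded by a lower and an upper directed path with the same ends. No directed path joins an internal vertex of one of these paths to an internal vertex of the other.

**(S2)** Any $k$ directed $s$–$t$ paths can be replaced by directed $s$–$t$ paths $C_1\preceq\dots\preceq C_k$ with the same union. (Take the $i$-th lowest path at each abscissa.)

### 2.2 Two facts about posets

The *height* of a poset is the largest size of a chain. The first fact is well known; compare [5].

**Lemma 4.** *A poset with $u$ elements can be covered by $p$ chains and $q$ antichains with $p+q\le\sqrt{2u}$.*

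*Proof.* Let $c$ be the least possible value of $p+q$. A poset of height $h$ is a union of $h$ antichains. So after removing any $i<c$ chains, a chain of size at least $c-i$ remains. Hence $u\ge c+(c-1)+\dots+1\ge c^2/2$. ∎

**Lemma 5.** *Let $U$ be a subset of height at most $h$ of a finite poset $P$, and let $c_1<\dots<c_h$ lie in an open interval $J$. There is a strictly increasing map $x:P\to J$ with $x(U)\subseteq\{c_1,\dots,c_h\}$.*

*Proof.* Choose $c_0\in J$ below all the $c_i$. Let $\lambda(v)$ be the height of $\{u\in U:u\le v\}$. Put $x(v)=c_{\lambda(v)}$ for $v\in U$. Otherwise put $x(v)=c_{\lambda(v)}+\theta(v)$, where $\theta$ is positive, strictly increasing and sufficiently small. ∎

### 2.3 The stacking lemma

Let $T$ be a near-triangulation with a function $x:V(T)\to\mathbb R$. Assume that every inner vertex has a neighbour with smaller $x$ and a neighbour with larger $x$. Let $s$ be an outer vertex. Let $D=d_0\dots d_m$, with $m\ge0$, be a chordless subpath of the outer cycle on which $x$ is constant.

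A *rail* is a path from $s$ to a vertex of $D$ along which $x$ strictly increases. Assume that the outer cycle consists, counterclockwise, of a *bottom rail* ending at $d_0$, the path $D$, and the reverse of a *top rail* ending at $d_m$.

The region between two rails $C\preceq C'$ splits at their common vertices into common edges and closed discs. We call these discs, with the near-triangulations they contain, *lenses*. A lens has a *lower path* in $C$ and an *upper path* in $C'$. These start at the same vertex. They either end at the same vertex, or their ends are joined by a subpath of $D$. The vertices of the upper path that are not on the lower path are *raised*.

A *profile* is a positive, continuous, concave function $f$ on $[x(s),x(d_0)]$. A lens with profile $f$ is *admissible* if:

- **(a)** no edge of the lens is a chord of its lower path;
- **(b)** whenever an inner edge of the lens joins raised vertices $u$ and $v$, the function $f$ is not affine between $x(u)$ and $x(v)$.

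We say that a statement holds for all *rapidly decreasing* sequences $z_m>\dots>z_1>0$ if it holds whenever each $z_j$ is below some positive threshold depending on $z_{j+1},\dots,z_m$. Any two such statements hold simultaneously for some sequence. For $m=0$ there is nothing to choose.

**Lemma 6.** *Let $C_0\preceq\dots\preceq C_k$ be rails, starting with the bottom rail and ending with the top rail. Suppose each lens between consecutive rails has a profile that makes it admissible. Then, for all rapidly decreasing sequences $z_m,\dots,z_1$, there are $\varepsilon_1,\dots,\varepsilon_k>0$ and a drawing $v\mapsto(x(v),y(v))$ of $T$ with $y\ge0$ such that:*

- *$y=0$ on $C_0$, and $y(d_j)=z_j$ for $j\ge1$;*
- *each raised vertex $v$ of a lens between $C_{i-1}$ and $C_i$ has $y(v)=\varepsilon_i f(x(v))$, where $f$ is the profile of that lens.*

*Proof.* First consider one lens and any $\varepsilon>0$. Put its lower path on $y=0$ and its raised vertices on $y=\varepsilon f(x)$. If its boundary includes a subpath of $D$, give the internal vertices of that subpath any increasing ordinates between those of its ends.

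Since $f$ is positive and concave, this is a convex polygon, with proper corners at the first and last raised vertices. Each side is the lower path, the subpath of $D$, a single edge, or a path of raised vertices over an interval on which $f$ is affine. By (a), (b) and the chordlessness of $D$, no inner edge has both ends on one side.

Each inner vertex $v$ of the lens has neighbours with smaller and with larger $x$. So $x(v)$ is a convex combination, with positive coefficients, of the values at all its neighbours. Apply (F) with these coefficients. By uniqueness, the resulting drawing of the lens has the prescribed abscissae. (This way of preserving a coordinate also appears in [10].) Its ordinates lie in $[0,\varepsilon\max f]$.

Now process $i=k,k-1,\dots,1$. In step $i$ we draw the lenses between $C_{i-1}$ and $C_i$ as above, with a common scale $\varepsilon_i$. We permanently fix the ordinates of their vertices outside $C_{i-1}$. We maintain the following invariant before step $i$: for some $\eta>0$, all faces above $C_i$ are positively oriented however the unfixed ordinates are chosen in $[0,\eta)$.

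If $C_i$ and $C_{i-1}$ end at the same vertex, choose $\varepsilon_i$ so that $\varepsilon_i\max f<\eta$ for all profiles of this step. Otherwise $C_i$ ends at a raised vertex $d_j$, and $\varepsilon_i$ is determined by $y(d_j)=z_j$. The same inequalities then hold once $z_j$ is below a threshold depending only on $z_{j+1},\dots,z_m$. The other vertices of $D$ fixed in this step receive their prescribed ordinates.

The new faces are positively oriented when $C_{i-1}$ is at height $0$. This is an open condition, so the invariant persists with a smaller $\eta$.

Finally put $C_0$ at height $0$. The top rail is $x$-monotone and its vertices outside $C_0$ have positive height, so the outer cycle is a simple polygon. Apply (L). ∎

A vertex outside $C_0$ that lies on some $C_i$ is raised at the first such $i$. In particular, if all profiles equal $1$, all these vertices lie on $k$ horizontal lines.

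## 3. Four-connected triangulations

Let $G$ be a 4-connected triangulation with outer face $sat$. Delete the edge $st$. The resulting graph $G'$ has no separating triangle, and its outer cycle $s,a,t,b$ is an induced 4-cycle. Picture $s$ on the left, $a$ at the bottom, $t$ on the right and $b$ at the top.

The graph $G'$ has a *transversal structure* ([8, 9]; see [5, §2.1]). This is an orientation and red–blue colouring of its inner edges with the following properties.

- The inner edges at $s,t,a,b$ are respectively red outgoing, red incoming, blue outgoing and blue incoming.
- Around each inner vertex there are four nonempty blocks of edges, in clockwise order: red incoming, blue outgoing, red outgoing, blue incoming.
- The red edges together with the paths $sat$ and $sbt$ form a plane st-graph $R$. The blue edges together with $asb$ and $atb$ form a plane st-graph $B$.
- Neither $R$ nor $B$ has a transitive edge. Each blue edge joins internal vertices of the two sides of a face of $R$, and likewise each red edge for $B$.

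By the last property and (S1), *every directed path in $R$ or $B$ is chordless in $G'$*. Reachability in $R$ and $B$ defines the *red order* and the *blue order*.

A *column* is a directed $a$–$b$ path of inner blue edges. Every blue chain of inner vertices lies on a column. Edges of $R$ enter a column only from its left and leave it only to its right. Hence a directed $s$–$t$ path in $R$ meets each column exactly once, and columns are red antichains.

**Proposition 7.** *Take any $j$ columns, and let $U$ be the set of inner vertices of $G'$ on none of them.*

1. *If $U$ has height $H$ in the blue order, then $\pi(G)\le j+H+2$.*
2. *If $j\ge1$, then $\pi(G)\le j/2+\sqrt{2|U|}+2$.*

*Proof.* By (S2) we may assume that the columns do not cross.

**Part 1.** By Lemma 5, choose $x$ on $V(G)\setminus\{s,t\}$ so that it is strictly increasing in the blue order and takes at most $H$ values on $U$. Extend it so that $x(b)<x(s)<x(t)$.

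Apply Lemma 6 to $G$ with start vertex $a$, with $D=\{t\}$, bottom rail $at$ and top rail $ast$. The intermediate rails are the $j$ columns, each followed by the edge $bt$. Every chord of such a rail is incident with $t$ and lies between that rail and the bottom rail. Since $t$ is never raised, all lenses are admissible with profile $1$.

The inner vertices of $G'$ therefore lie on $j$ horizontal and $H$ vertical lines. Two more lines cover $s,t,a,b$.

**Part 2.** Let $D$ be a median column, so that at most $\lfloor j/2\rfloor$ of the others lie on either side of it. Apply Lemma 4 to the disjoint union of the red orders on the parts of $U$ left and right of $D$. This covers $U$ by $q$ antichains and $p$ chains, with $p+q\le\sqrt{2|U|}$. Each chain lies on one side of $D$.

Let $Z$ be the set of inner vertices of $G'$ that lie neither on $D$ nor in these chains. On each side of $D$, the red height of $Z$ is at most $h=\lfloor j/2\rfloor+q$. Put
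$$c=h+2,\qquad c_i=\frac{h+1}{2i}\quad(1\le i\le h).$$
Applying Lemma 5 on each side gives a function $x$, strictly increasing along $R$, with
$$x(s)=-c,\qquad x=0\text{ on }D,\qquad x(t)=c,\qquad x(Z)\subseteq\{\pm c_1,\dots,\pm c_h\}.$$

*Drawing the two halves.* Extend the left chains to directed $s$–$t$ paths in $R$, uncross them by (S2), and cut them off at $D$. Together with $sa$ and $sb$, these are chordless rails in the left half of $G'$. So Lemma 6 applies to that half with all profiles equal to $1$. Its mirror image applies to the right half and the right chains.

Choose ordinates on $D$ that decrease rapidly enough for both applications. The two drawings then glue along $D$ to a drawing of $G'$ in the region $|x|\le c$, $y\ge0$. In it, $s=(-c,0)$ and $t=(c,0)$. The vertices of the $p$ chains are covered by $p$ horizontal half-lines, each on one side of $x=0$.

*Folding.* Apply the map
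$$\Phi(x,y)=(X,Y)=\frac{(x,\;1-|x|)}{1+y}.$$
It is injective on $y\ge0$, since $|X|+Y=1/(1+y)$. On each of the two quadrants it is a projective transformation with positive denominator. No edge crosses $x=0$, so the image is again a drawing of $G'$.

This drawing lies in the set $Y\ge\frac{1-c}{c}|X|$. Since $c>1$, the open segment between $\Phi(s)=(-c,1-c)$ and $\Phi(t)=(c,1-c)$ misses that set. So we can add the edge $st$ and obtain a drawing of $G$.

The vertical $x=c_i$ is mapped into the line through the origin with slope $1/c_i-1$. The vertical $x=-c_{h+1-i}$ is mapped into the line through the origin with slope $1-1/c_{h+1-i}$. These lines coincide, because $1/c_i+1/c_{h+1-i}=2$.

Thus $h$ lines cover $Z$, and $p$ lines cover the chains. One line covers $D$ and one covers $s$ and $t$. The total is $h+p+2\le j/2+\sqrt{2|U|}+2$. ∎

**Proof of Theorem 1.** Let $\ell=\pi(G)-2$. We may assume $\ell\ge1$. Put $j=\lceil2\ell/3\rceil$, so that $1\le j\le\ell$.

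Choose $j$ columns one at a time. After $i$ have been chosen, Part 1 gives a blue chain of at least $\ell-i$ uncovered inner vertices. Take the next column through this chain. At the end, Part 2 shows that at least $(\ell-j/2)^2/2$ vertices are still uncovered. Therefore
$$n\ \ge\ \sum_{i=0}^{j-1}(\ell-i)+\frac12\Big(\ell-\frac j2\Big)^2
=\frac23\ell^2-\frac38\Big(j-\frac{2\ell}3\Big)^2+\frac j2\ \ge\ \frac23\ell^2 .$$
Hence $\ell\le\sqrt{3n/2}$. ∎

## 4. All planar graphs

We now prove Theorem 2. Adding edges cannot decrease $\pi$, so let $G$ be a triangulation with $n\ge4$ and outer face $stz$. Fix integers $k\ge1$ and $r\ge2$, to be chosen at the end.

### 4.1 The frame

We use a canonical ordering [7]. It builds $G$ from the edge $st$ by adding one vertex at a time in the outer face. Each new vertex $v$ is joined to a subpath, with at least two vertices, of the current upper boundary path from $s$ to $t$. Let $v^-$ and $v^+$ be the first and last vertices of that subpath.

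Following Bose et al. [1], the *frame* $F$ consists of the edge $s\to t$ and all edges $v^-\to v\to v^+$. By induction it is a spanning plane st-graph with $2n-3$ edges. Each bounded face has an upper path $v^-vv^+$ with exactly two edges. Each edge of $G$ outside $F$ joins some $v$ to an internal vertex of the lower path of that face.

For an edge $g\ne st$ of $F$, let $p(g)$ be the first edge of the lower path of the face directly below $g$. The edge $p(g)$ was added before $g$. So $p$ is the parent map of a tree on $E(F)$ with root $st$.

**Lemma 8.** *Let $C$ be a directed $s$–$t$ path in $F$, and let $e$ be a chord of $C$ in $G$. Let $\Delta(e)$ be the closed disc bounded by $e$ and a subpath of $C$. Then $e$ belongs to $F$ and lies below $C$. Moreover, if $g\ne e$ is an edge of $F$ in $\Delta(e)$, then $p(g)$ lies in $\Delta(e)$ and is not an edge of $C$.*

*Proof.* By (S1), no directed path joins the ends of an edge outside $F$. So $e\in E(F)$.

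In a left-to-right picture of $F$, the ends of $e$ are the leftmost and rightmost points of $\Delta(e)$. If $e$ were above $C$, the face directly below $e$ would lie in $\Delta(e)$. Its upper path would then be $e$ alone, which is impossible.

So $e$ is the lower boundary of $\Delta(e)$, and the face directly below $g$ lies in $\Delta(e)$. The edge $p(g)$ has this face directly above it, which gives the last assertion. ∎

### 4.2 Choosing paths and abscissae

Partition $E(F)$ by depth modulo $r$ in the tree. *Mark* the edges of a smallest class, so that at most $2n/r$ edges are marked. Give each vertex weight $1$, each marked edge weight $r$, and all other edges weight $0$. The total weight is at most $3n$.

Repeat the following $k$ times: choose a heaviest directed $s$–$t$ path, and reset the weights of its vertices and edges to $0$. Afterwards every directed path has weight at most $3n/k$. Otherwise each round would have removed more than $3n/k$.

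Uncross the chosen paths by (S2) and add the two boundary paths, obtaining
$$st=C_0\preceq C_1\preceq\dots\preceq C_k\preceq C_{k+1}=szt .$$
Call a vertex or edge *free* if it lies on none of these paths. Free vertices and edges still have their original weights.

Let $X(v)$ be the largest current weight of a directed path from $s$ to $v$, including the weight of $v$. This is an integer in $[0,3n/k]$. Choose $\theta:V(G)\to(0,1)$ strictly increasing along $F$, and set
$$x(v)=\begin{cases}X(v)/(r-1)&\text{if $v$ is free},\\ (X(v)+\theta(v))/(r-1)&\text{otherwise},\end{cases}
\qquad M=\frac{3n/k+1}{r-1}.$$
Along an edge $u\to v$, the value of $X$ increases by at least the weight of that edge plus the weight of $v$. This gives three properties.

- **(X1)** The function $x$ strictly increases along $F$ and takes values in $[0,M)$.
- **(X2)** The free vertices have at most $3n/k+1$ distinct abscissae.
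- **(X3)** If $u\to v$ is free and marked, then $x(v)-x(u)>1$.

We are now in the setting of Section 2.3, with $D=\{t\}$. All our rails will be directed paths in $F$. Their chords lie below them by Lemma 8, so condition (a) always holds. We insert further rails to obtain (b).

### 4.3 Handling the chords

Fix $i\in\{1,\dots,k+1\}$. Let $K$ be the set of chords of $C_i$ that are inner edges of lenses between $C_{i-1}$ and $C_i$. For a chord $e=u\to v$ in $K$, let $I(e)$ be the open interval $(x(u),x(v))$.

All these chords lie below $C_i$, so any two of their intervals are nested or disjoint. We call chords *nested* when their intervals are. A chord of $C_i$ nested inside a member of $K$ also belongs to $K$.

Call $e\in K$ *short* if $I(e)$ contains no integer. Otherwise, the *class* of $e$ is the largest $j$ such that $I(e)$ contains a multiple of $2^j$. Note that $2^j<M$. This multiple $\mu(e)$ is unique, since one of any two consecutive multiples of $2^j$ is divisible by $2^{j+1}$. Hence nested chords of the same class have the same value of $\mu$.

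**Lemma 9.** *There are no $r+1$ pairwise nested short chords in $K$.*

*Proof.* Let $e_0,\dots,e_r\in K$ be nested, with $e_0$ outermost. By Lemma 8, iterating $p$ from $e_r$ visits $e_{r-1},\dots,e_0$ in turn. Until it reaches $e_0$, it stays in $\Delta(e_0)$ and uses no edge of $C_i$.

So $e_r,p(e_r),\dots,p^{r-1}(e_r)$ are inner edges of a lens between $C_{i-1}$ and $C_i$, and hence are free. They have $r$ consecutive depths, so one of them is marked.

The extreme values of $x$ on $\Delta(e_0)$ occur at the ends of $e_0$, since no inner vertex is a local extremum. By (X3), $I(e_0)$ has length greater than $1$. So $e_0$ is not short. ∎

Delete the chords of $K$ in rounds. First delete the classes, one per round, in decreasing order. Then repeatedly delete all outermost remaining short chords, which takes at most $r$ rounds by Lemma 9. At all times, a chord nested inside a remaining chord also remains.

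For a remaining set $K'$, let $C(K')$ be the path obtained from $C_i$ by shortcutting along the outermost members of $K'$. This gives a sequence of rails
$$C_{i-1}\preceq C(K)\preceq\dots\preceq C(\varnothing)=C_i .$$
No member of $K'$ lies strictly below $C(K')$. We now assign profiles to the lenses of each step and count the lines needed for their raised vertices.

**The step from $C_{i-1}$ to $C(K)$.** An inner edge of a lens joining two raised vertices would be a member of $K$ strictly below $C(K)$. So there is no such edge. Profile $1$ is admissible, and one line suffices.

In every later step, the lower path of each lens is a single outermost chord $e$ deleted in that round. An inner edge of this lens joining two raised vertices is a chord of $C_i$ strictly nested inside $e$. It was therefore present before the round. It lies strictly below the new rail, so it is deleted in the same round as $e$.

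**A round of short chords.** No two chords deleted in this round are nested. So profile $1$ is admissible, and one line suffices.

**The round of class $j$.** Put $q=\lceil\sqrt{M/2^j}\,\rceil$. For the lens with lower path $e$, write
$$\mu(e)=2^j(q\alpha+\beta),\qquad \alpha,\beta\in\{0,\dots,q-1\},$$
and use the profile
$$f(x)=2M+\min\{\,x-2^{j+1}q\alpha,\ \ 2^{j+1}\beta-x\,\}.$$
This function is concave and positive on $[0,M]$, and its break point is $\mu(e)$. Every chord of class $j$ nested inside $e$ has $\mu(e)$ in its open interval, so (b) holds.

All lenses of this step receive the same scale $\varepsilon$ in Lemma 6. Their raised vertices therefore lie on the $2q$ lines
$$y=\varepsilon(2M+x-2^{j+1}q\alpha),\qquad y=\varepsilon(2M-x+2^{j+1}\beta)\qquad(0\le\alpha,\beta<q).$$

Altogether, the number of lines used between $C_{i-1}$ and $C_i$ is at most
$$1+r+\sum_{j\ge0:\ 2^j<M}2\Big\lceil\sqrt{M/2^j}\,\Big\rceil\ \le\ 1+r+14\sqrt M .$$

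### 4.4 Proof of Theorem 2

Insert these rails for every $i$, and apply Lemma 6 to the whole sequence. Every vertex lies on $C_0$, is free, or is raised in some step. By (X2),
$$\pi(G)\le 1+\Big(\frac{3n}k+1\Big)+(k+1)\big(1+r+14\sqrt M\big).$$
Take $k=\lceil n^{2/5}\rceil$ and $r=\lceil n^{1/5}\rceil+1$. Then $M\le4n^{2/5}$, and the right-hand side is $O(n^{3/5})$. ∎

## 5. The lower bound

Fix a finite set $\mathcal L$ of lines. For a triangle $\Delta$, let $w(\Delta)$ be the number of lines of $\mathcal L$ that meet its interior. Let $c(\Delta)$ be the number of pairs of lines of $\mathcal L$ that cross in its interior.

Eppstein [4] showed that a deep nest met by few lines contains a crossing. For triangles we can force many crossings.

**Lemma 10.** *Let $\Delta_0,\dots,\Delta_d$ be triangles with all corners on lines of $\mathcal L$, each contained in the interior of the preceding one. If $w(\Delta_0)<d$, then $c(\Delta_0)\ge w(\Delta_d)$.*

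*Proof.* The sets of lines meeting the interiors decrease along the sequence. So for some $i\ge1$, the same lines meet the interiors of $\Delta_{i-1}$ and $\Delta_i$.

Choose a line of $\mathcal L$ through each corner of $\Delta_i$. Each of these meets the interior of $\Delta_{i-1}$, and hence that of $\Delta_i$. It therefore joins its corner to an interior point of the opposite side. The three lines are distinct and cross pairwise inside $\Delta_i$.

Any other line meeting the interior of $\Delta_i$ strictly separates some corner from the relative interior of the opposite side. It thus crosses the line chosen for that corner inside $\Delta_i$. Hence
$$c(\Delta_0)\ge c(\Delta_i)\ge3+(w(\Delta_i)-3)\ge w(\Delta_d).\qquad∎$$

**Construction.** Planar 3-trees are built from a triangle by repeatedly inserting a vertex into a bounded face and joining it to the three corners. We use two operations on a face $uvw$.

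- To *shrink* it, insert $u'$ into $uvw$, then $v'$ into $u'vw$, then $w'$ into $u'v'w$. This gives a face $u'v'w'$ strictly inside $uvw$.
- To *split* it, insert one vertex and shrink two of the three new faces. This adds seven vertices and gives two disjoint faces strictly inside $uvw$.

To build a *gadget of order $i$* in a face, first shrink $2^i$ times in succession. If $i\ge1$, then split the innermost face and build a gadget of order $i-1$ in each of the two resulting faces.

The number $g_i$ of added vertices satisfies $g_0=3$ and $g_i=3\cdot2^i+7+2g_{i-1}$. So $g_i=(3i+10)2^i-7$.

**Lemma 11.** *Suppose a gadget of order $i$ is drawn inside its bounding triangle $\Delta$, with all vertices on lines of $\mathcal L$. Then $w(\Delta)\ge2^i$ or $c(\Delta)\ge2^{i-1}$.*

*Proof.* For $i=0$ there is a vertex inside $\Delta$, so $w(\Delta)\ge1$.

Let $i\ge1$ and suppose $w(\Delta)<2^i$. If one of the two subgadgets has $w\ge2^{i-1}$, then so does the innermost triangle produced by the $2^i$ shrinkings. Lemma 10 then gives $c(\Delta)\ge2^{i-1}$.

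Otherwise, by induction, both subgadgets have $c\ge2^{i-2}$. Their interiors are disjoint, so again $c(\Delta)\ge2^{i-1}$. ∎

**Proof of Theorem 3.** Starting from a triangle, split repeatedly to obtain $2^i+1$ disjoint faces, and build a gadget of order $i$ in each. The result $G_i$ is a planar 3-tree with $O((i+1)4^i)$ vertices. Each vertex receives edges from the operation that creates it and from at most one further operation, so the degrees are bounded.

Suppose $G_i$ has a drawing on $\ell<2^i$ lines. A triangulation has a unique embedding in the sphere up to reflection, and at most one gadget contains the outer face of the drawing. So at least $2^i$ gadgets are drawn inside their bounding triangles, and these triangles have disjoint interiors. By Lemma 11,
$$\binom\ell2\ge2^i\cdot2^{i-1},$$
which contradicts $\ell<2^i$. Thus $\pi(G_i)\ge2^i$.

Given a large $n$, take the largest $i$ with $|V(G_i)|\le n$. Then $2^i=\Omega(\sqrt{n/\log n})$. Continue shrinking an innermost face, one vertex at a time, until there are exactly $n$ vertices. This keeps the degrees bounded and does not decrease $\pi$. ∎
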